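\documentclass{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\se}[1]{{\section{#1}} {\setcounter{equation}{0}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\qd}{\begin{flushright} \rule{2.1mm}{2.1mm} \end{flushright}}

\begin{document}
\title{{\bf Thin torus solutions of the generalized Calabi ansatz and the Liouville conjecture of Collins, Tong and Yau}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct and classify the entire solutions of the generalized Calabi ansatz equation that are modelled at infinity on a thin torus, and thereby disprove the Liouville conjecture of Collins, Tong and Yau for every number $l\geq 2$ of divisors.
\end{abstract}

\se{Introduction}
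This paper studies the real Monge-Amp\`ere equation that describes Calabi-Yau metrics near a normal crossing divisor. Our aim is to decide the Liouville conjecture that was made for this equation in \cite{CTY}.\\

Let $D_1+\cdots+D_l$ be a simple normal crossing anti-canonical divisor in a Fano manifold, whose components have proportional ample classes. Assume that the Calabi-Yau manifold $Z=\bigcap D_i$ has dimension $k\geq 1$. Near $Z$, the complement of the divisor is modelled on a $(\mathbb{C}^*)^l$-bundle over $Z$. The generalized Calabi ansatz \cite{CL} looks for a Ricci-flat K\"ahler potential $\varphi$ that is a convex function of the logarithmic radii $x_1,\cdots,x_l$. Allowing $m\geq0$ further unconstrained variables, one arrives at the problem
\begin{equation}
\label{aa}
\Big(\sum_{i=1}^l \frac{\partial\varphi}{\partial x_i}\Big)^k\det D^2\varphi=1\ \ {\rm in}\ \R_+^l\times\R^m,\qquad
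\sum_{i=1}^l \frac{\partial\varphi}{\partial x_i}=0\ \ {\rm on\ the\ boundary}.
\end{equation}
By a {\bf solution} we mean a convex function that is smooth in the interior, is $C^1$ up to the boundary, and satisfies (\ref{aa}).\\

For $l=1$, a multiple of $x_1^{(k+2)/(k+1)}$ is the model potential of the Tian-Yau metric \cite{TY}. For $l=2$, Collins and Li \cite{CL} found a homogeneous solution by reduction to an ODE. For every $l$, Collins, Tong and Yau \cite{CTY} constructed a positive solution $\varphi_{l,k}$ on $\R_+^l$ that is homogeneous of degree $1+\frac{l}{l+k}$. They then proposed the following statement as a key step in the study of the higher codimension faces, both for complete Calabi-Yau metrics and for the intermediate complex structure limits of \cite{Li}.\\

{\bf Liouville conjecture} (conjecture 1 of \cite{CTY}){\bf :} Every non-negative solution of (\ref{aa}) is the sum of a positive multiple of $\varphi_{l,k}(x_1,\cdots,x_l)$, a positive definite quadratic form in the remaining variables, and an affine function of those variables.\\

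(In \cite{CTY} the quadratic form is printed with indices $1,\cdots,l$. Our counterexamples apply to that reading too.) The case $l=1$ is a theorem of Jhaveri and Savin \cite{JS}. Collins and Tong \cite{CT} found a monotonicity formula that addresses the homogeneity of blow-ups in such transport problems. To our knowledge the conjecture has not been decided for any $l\geq2$.\\

We show that it is false for all $l\geq2$, $m\geq0$ and $k\geq1$, and that it misses a whole family of solutions. Let $s=(x_1+\cdots+x_l)/l$, let $y\in\R^{l+m-1}$ be complementary linear coordinates, and let $\alpha=\frac{k+2}{k+1}$. For every positive definite symmetric matrix $q$ we construct a solution
\[
\varphi_q=\tfrac12\langle qy,y\rangle+c_q\,s^{\alpha}+O\big((1+|y|^2+s^\alpha)^{1-\gamma/2}\big),\qquad c_q,\gamma>0
\]
(theorem \ref{da}). Along the diagonal it grows more slowly than $\varphi_{l,k}$ (corollary \ref{db}). We then prove a Liouville theorem for this family: every solution with $\varphi\leq C(1+|y|^2+s^\alpha)$ is one of the $\varphi_q$, up to an affine function of $y$ (theorem \ref{ea}). Over the quadrant no growth condition is needed, and the $\varphi_q$ together with $\varphi_{2,k}$ are all the solutions (theorem \ref{fa}). In dimension $l+m\geq3$ we do not classify the solutions without a growth condition.\\

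The construction has a parallel in \cite{R}. There a torus fibre is called thin if some of its circles are much shorter than the others. Ruan measures each direction by its own radius, bounds the deviation from a toric model by ratios of radii, and proves linear estimates that do not depend on the thinness. In our problem $D^2\varphi$ is the metric on the torus fibre. For a homogeneous solution all circles shrink at the same rate. We ask instead that one circle shrinks while the others keep their length. When each direction is measured by its own radius, the corner of the orthant flattens to a half space, with an error equal to the ratio of the short circle to the long ones. The problem thus becomes a small perturbation of an explicit product model.\\

Since the perturbation is not smooth, we use a compactness argument in the style of Caffarelli and Savin \cite{Sa}. The scheme of solving on expanding domains and removing low order harmonic terms scale by scale is also used by J. Liu \cite{Liu} for asymptotically conical Calabi-Yau metrics.\\

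Section 2 sets up a weak form of the problem and the local model. Section 3 contains the estimates that are uniform in the thinness. The solutions $\varphi_q$ are constructed in section 4 and characterized in section 5. Section 6 treats the quadrant.

\se{Basic setting}
Let $N=l+m\geq2$ and $n=N+k$. Write $x=s(1,\cdots,1,0,\cdots,0)+Ty$, where $T$ maps $\R^{N-1}$ linearly onto the hyperplane $x_1+\cdots+x_l=0$ and is scaled so that the change of variables preserves volume. Then (\ref{aa}) becomes
\[
\varphi_s^k\det D^2\varphi=1\ \ {\rm in}\ \Sigma=\{s>b(y)\},\qquad \varphi_s=0\ \ {\rm on}\ \partial\Sigma,
\]
where $b(y)=\max_{i\leq l}(-Ty)_i$. We only use that $b$ is convex, non-negative and homogeneous of degree one. The dual coordinates of $(y,s)$ are written $(p,P)$. A function is called {\bf even} if it is even in $s$. The letter $a$ always denotes an affine function of $y$ alone.\\

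We absorb the boundary condition into the equation by reflection. Let $\nu=|P|^k\,dp\,dP$. For a convex function $u$, define the measure
\[
M(u)(E)=\nu(\partial u(E)).
\]
As for the usual Monge-Amp\`ere measure (see \cite{Ba,F}), $M$ is weakly continuous under locally uniform convergence. Its absolutely continuous part has density $\mathfrak{m}(u)=|u_s|^k\det D^2u$, where $D^2u$ is the Alexandrov Hessian. Notice that $M(u+a)=M(u)$ and $M(tu)=t^nM(u)$. The weak form of our problem is
\[
M(u)=\mu,\ \ {\rm where}\ \mu=1_{\{|s|>b(y)\}}\,dx.
\]

{\bf Local model:} For $q>0$, let
\[
Q_q=\tfrac12\langle qy,y\rangle+c_q|s|^\alpha,\ \ {\rm where}\ (\alpha c_q)^{k+1}\det q=k+1.
\]
Then $M(Q_q)=dx$, so $Q_q$ solves the problem with $b=0$. Let
\[
\rho=\max(|y|,|s|^{\alpha/2}),\quad B_r=\{\rho<r\},\quad u^r(y,s)=r^{-2}u(ry,r^{2/\alpha}s).
\]
The model is invariant under this rescaling. If $M(u)=\mu$, then
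\begin{equation}
\label{ba}
M(u^r)=\mu_r=1_{\{|s|>\eta(r)b(y)\}}\,dx,\ \ {\rm where}\ \eta(r)=r^{-k/(k+2)}.
\end{equation}
At $s=r^{2/\alpha}$ the $s$-circle of the model has length comparable to $(Q_q)_{ss}^{1/2}\sim\eta(r)$, while the $y$-circles have constant length. So $\eta(r)$ is the thinness of the torus at scale $r$.
\qd

\begin{lm}
\label{bb}
If $u$ and $v$ are even and convex, then $M(u+v)\geq M(v)$, and
\[
\mathfrak{m}(u+v)^{1/n}\geq\mathfrak{m}(u)^{1/n}+\mathfrak{m}(v)^{1/n}\ \ almost\ everywhere.
\]
\end{lm}
{\bf Proof:} For $P\geq0$ and $A\geq0$, the function $(P^k\det A)^{1/n}$ is a weighted geometric mean of $P$ and $(\det A)^{1/N}$. It is therefore superadditive. Since $u_s$ and $v_s$ both have the sign of $s$, the second claim follows. It implies the first claim for smooth functions, and the general case follows by mollification.
\qd

We use two results of Caffarelli. The first is the interior theory (see chapter 4 of \cite{F}). If the usual Monge-Amp\`ere measure of a convex function has density between two positive constants, then in compactly contained sections the function is strictly convex and $C^{1,\beta}$. It is $C^{2,\beta}$ if the density is $C^\beta$, and both statements come with estimates.

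The second is the existence of centered sections \cite{Ca}. Let $W$ be convex on $\R^N$ and assume that its graph contains no line. For any $z$ and $h>0$ there is an affine function $\ell_h$ with $\ell_h(z)=W(z)+h$, such that $\{W<\ell_h\}$ is bounded and has barycenter $z$.

The proof of the next proposition adapts the argument of \cite{Ca} (see also \cite{JS}) to unbounded domains.

\begin{prop}
\label{bc}
If $\varphi$ is a solution, then $u=\varphi(y,\max(|s|,b(y)))$ is even and convex, and $M(u)=\mu$. Conversely, if $u$ is an even convex function on $\R^N$ of superlinear growth with $M(u)=\mu$, then $u|_{\bar\Sigma}$ is a solution.
\end{prop}
{\bf Proof:} A solution is convex and non-decreasing in $s$, so $u$ is convex. On $\{|s|\leq b(y)\}$ all subgradients of $u$ have $P=0$. This gives the first statement.\\

For the converse, let $v$ be the Legendre transform of $u$, which is finite, and let $H=\{P>0\}$. The map $\nabla v$ pushes $\nu$ forward to $\mu$. By evenness it pushes $\mu_H=\nu|_H$ forward to $\mu_\Sigma=dx|_\Sigma$. Since $\bar\Sigma$ is convex, $\partial v(H)\subset\bar\Sigma$. Define
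\[
U(x)=\sup_{\xi\in H}(x\cdot\xi-v(\xi)),\qquad V(\xi)=\sup_{x\in\Sigma}(x\cdot\xi-u(x)).
\]
These are finite convex functions with $U=u$ on $\bar\Sigma$ and $V=v$ on $\bar H$. Let $(W,A,B)$ stand for either $(U,\Sigma,H)$ or $(V,H,\Sigma)$, and let $W'$ be the other one of $U,V$. The Legendre transform of $W$ equals $W'$ on $\bar B$ and $+\infty$ elsewhere, and
\[
\partial W(\R^N)\subset\bar B,\qquad \mu_B(\partial W(E))=\mu_A(E).
\]

We claim that $W$ is strictly convex on $\bar A$. Otherwise $W$ agrees with a supporting plane, of some slope $\zeta$, on a set $F$ that contains two points of $\bar A$. The set $F$ is the sum of the compact set $\partial W'(\zeta)\subset\bar A$ and the normal cone of $\bar B$ at $\zeta$, which contains no line. Hence $F$ has an extreme point $z_0\in\bar A$. Take another point $z_1\in F\cap\bar A$, and subtract the supporting plane from $W$. On the line $z_t=z_0+t(z_1-z_0)$ we have $W=0$ for $0\leq t\leq1$ and $W>0$ for $t<0$.

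Let $\delta=1/(N+2)$. Let $S=\{W<\ell_h\}$ be the centered section at $z_\delta$, and let $(t_-,t_+)$ be its chord on the line. The barycenter divides each chord in a ratio at most $N$. If $\ell_h(z_t)$ were non-decreasing in $t$, we would have $t_+\geq1$ and $t_-\geq-o(1)$ as $h\to0$, which violates this. So for small $h$ it is decreasing, $\ell_h(z_0)>h$ and $t_-<0$. Then $t_+-\delta\geq\delta/N$. As $\ell_h(z_{t_+})\geq0$, the slope of $\ell_h$ on the line is $O(h)$. Consequently $t_-\to0$ as $h\to0$.

Make an affine change of variables so that $z_\delta=0$ and $S$ lies between the balls of radius $1$ and $C$ about $0$. Replace $W$ by $(W-\ell_h)/h$. Now $-(N+1)\leq W\leq0$ on $S$, $W(z_0)\leq-1$ and ${\rm dist}(z_0,\partial S)\to0$. So $\partial W(\frac12S)$ lies in a fixed ball. On the other hand, $\partial W(S)$ contains the convex set
\[
K=\{\xi\,|\,\xi\cdot(x-z_0)<1\ {\rm for}\ x\in\bar S\}.
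\]
This set contains a fixed ball about $0$, and $|K|\to\infty$.

The density of $\mu_B$ is $g^j$, where $j\in\{0,k\}$ and $g$ is affine and non-negative on $\bar B\supset K$. Hence $\mu_B(K)\geq c|K|g(0)^j$ and $\mu_B(\partial W(\frac12S))\leq Cg(0)^j$. It follows that $\mu_A(S)/\mu_A(\frac12S)\to\infty$. But dilation about the point $0\in\bar A$ gives $\mu_A(S)\leq2^n\mu_A(\frac12S)$. This contradiction proves the claim.\\

By duality, $U$ is differentiable at every point of $\bar\Sigma$ and $V$ at every point of $\bar H$. The gradients are therefore inverse homeomorphisms between $\bar\Sigma$ and $\bar H$. So $u_s=0$ on $\partial\Sigma$ and $u_s>0$ in $\Sigma$. In $\Sigma$ the function $u$ is a strictly convex Alexandrov solution of $\det D^2u=u_s^{-k}$. It is smooth by the interior theory and Schauder estimates.
\qd

\se{Basic estimates}
Constants in this section depend on $N$, $k$ and $b$, and are locally uniform in $q$. The linearization of $M$ at a smooth even convex function $u$ is ${\rm div}({\cal A}_u\nabla\,\cdot\,)$, where ${\cal A}_u=|u_s|^k\,{\rm cof}(D^2u)$. At the local model it is
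\[
Lw=\Delta_qw+\partial_s(\lambda|s|^{2-\alpha}w_s),\quad \Delta_qw={\rm tr}(q^{-1}D_y^2w),\quad \lambda^{-1}=c_q\alpha(\alpha-1).
\]
The derivative of $Q_q$ with respect to $q$, in the direction of a symmetric matrix $\dot q$, is
\[
\dot Q=\tfrac12\langle\dot qy,y\rangle-\frac{c_q}{k+1}{\rm tr}(q^{-1}\dot q)\,|s|^\alpha.
\]
A test function $\chi=\chi_1(y)\chi_2(s)\in C_c^\infty(B_1)$ is called {\bf admissible} if $\chi_2$ is even and is constant near $0$.

\begin{lm}
\label{ca}
Let $w$ be an even function on $B_1$ with $|w|\leq1$. Assume that $w$ is smooth and $Lw=0$ where $s\neq0$, and that $\int wL\chi=0$ for all admissible $\chi$. Then $w$ extends continuously to $B_{3/4}$, and there are $a$ and $\dot q$ with coefficients bounded by $C$ such that
\[
|w-a-\dot Q|\leq C\rho^3\ \ on\ B_{3/4}.
\]
\end{lm}
{\bf Proof:} After mollifying in $y$, we may assume that all $y$-derivatives of $w$ are bounded. The estimates below do not depend on the mollification. For $s>0$, the flux $\lambda s^{2-\alpha}w_s$ has the bounded $s$-derivative $-\Delta_qw$. So it has a limit at $s=0$, and testing against admissible $\chi$ shows that the limit is zero. Hence every $y$-derivative $g$ of $w$ satisfies
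\begin{equation}
\label{cb}
\lambda s^{2-\alpha}g_s(y,s)=-\int_0^s\Delta_qg(y,s')\,ds'.
\end{equation}
Multiply $Lg=0$ by $\zeta^2g$ for a cutoff function $\zeta$ and integrate over $s>0$. There is no boundary term, so $\int\zeta^2|\nabla_yg|^2\leq C\int_{{\rm supp}\,\zeta}g^2$. By induction, all $y$-derivatives of $w$ are bounded in $L^2(B_{9/10})$.

By the Sobolev inequality in $y$, the functions $\sup_{|y|\leq4/5}|g|$ are bounded in $L^2(ds)$. Then (\ref{cb}) gives $|g_s|\leq Cs^{\alpha-3/2}$. This is integrable, so each $g$ is bounded on $B_{4/5}$. Using (\ref{cb}) again, we get $|g(y,s)-g(y,0)|\leq Cs^\alpha$. A third use gives
\[
w(y,s)=w(y,0)-\frac{c_q}{k+1}\Delta_qw(y,0)\,s^\alpha+O(s^{2\alpha}).
\]
Take $a$ to be the tangent plane of $w(\cdot,0)$ at $0$ and $\dot q$ to be its Hessian there.
\qd

The next proposition plays a role similar to that of the uniform linear estimate of \cite{R}. It will be applied both when $v_j$ is the local model and when $v_j$ is a second solution.

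\begin{prop}
\label{cc}
Let $u_j$, $v_j$ be even convex functions on $B_1$ that converge uniformly to $Q=Q_q$. Assume that $M(u_j)=f_j\,dx$ and $M(v_j)=g_j\,dx$, where $f_j$, $g_j$ take values in $\{0,1\}$ and equal $1$ for $|s|>\eta_j$, with $\eta_j\to0$. Assume also that
\[
|u_j-v_j|\leq\epsilon_j,\qquad 0<\epsilon_j\to0,\qquad \|f_j-g_j\|_{L^1}=o(\epsilon_j^n).
\]
Then a subsequence of $w_j=(u_j-v_j)/\epsilon_j$ converges uniformly on $B_{1/2}$ to a function $w$ as in lemma \ref{ca}.
\end{prop}
{\bf Proof:} The subgradients of $u_j$ and $v_j$ converge locally uniformly to $\nabla Q$. So on compact subsets of $\{s\neq0\}$ both functions solve $\det D^2u=|u_s|^{-k}$, with right side between two positive constants. Since $Q$ is strictly convex, the interior theory shows that they converge smoothly to $Q$ there. Then $w_j$ solves a linear elliptic equation whose coefficients converge smoothly to those of $L$. A subsequence converges smoothly on $\{s\neq0\}$ to an even function $w$ with $Lw=0$ and $|w|\leq1$.\\

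Let $\chi$ be admissible. For smooth even convex $u,v$ and $u^{(t)}=tu+(1-t)v$, we have
\[
\int\chi\,(M(u)-M(v))=\int_0^1\!\!\int(u-v)\,{\rm div}({\cal A}_{u^{(t)}}\nabla\chi)\,dx\,dt.
\]
Apply this to even mollifications of $u_j$ and $v_j$. Take $\sigma>0$ so small that $\chi_s=0$ on the strip $|s|\leq\sigma$. The cofactor matrix is divergence free and ${\rm cof}(D^2u)\nabla u_s=(\det D^2u)\,\partial_s$. So on the strip
\[
|{\rm div}({\cal A}_{u^{(t)}}\nabla\chi)|=|{\rm tr}({\cal A}_{u^{(t)}}D^2\chi)|\leq C|u^{(t)}_s|^k\det(I+D^2u^{(t)}).
\]
For large $j$ we have $|u^{(t)}_s|\leq C\sigma^{\alpha-1}$ on the strip. The integral of the determinant over ${\rm supp}\,\chi$ is the volume of the image under $x+\nabla u^{(t)}$, which is bounded. Hence the strip contributes at most $C\epsilon_j\sigma^{k(\alpha-1)}$.

Remove the mollification, so that the left side becomes $\int\chi(f_j-g_j)=o(\epsilon_j)$. Divide by $\epsilon_j$, let $j\to\infty$, and then let $\sigma\to0$. We obtain $\int wL\chi=0$. Thus lemma \ref{ca} applies, and $w$ is continuous on $B_{3/4}$.\\

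It remains to prove uniform convergence near $s=0$. Suppose that it fails. After exchanging $u_j$ and $v_j$ if necessary, there are $\sigma>0$ and points $x_j\to x_0=(y_0,0)\in\bar B_{1/2}$ with $w_j(x_j)\geq w(x_0)+4\sigma$. Choose a neighborhood $D=x_0+B_\tau\Subset B_{3/4}$ on which $|w-w(x_0)|\leq\sigma$. Choose $A$ so that $AQ(x-x_0)\geq4$ on $\partial D$. The tangent plane $a_0$ of $Q$ at $x_0$ depends only on $y$, and $Q-a_0=Q(x-x_0)$. Let
\[
h_j=A(v_j-a_0)-w_j+w(x_0)+2\sigma.
\]
For large $j$, we have $h_j>0$ on $\partial D$ and $h_j(x_j)\leq-\sigma$. At points of $D$ with $s\neq0$, $h_j$ converges to a limit that is at least $\sigma$. Hence $|\{h_j<0\}\cap D|\to0$.

Let $\Gamma_j$ be the convex envelope of $\min(h_j,0)$ on $\bar D$, which is even. Let $K_j=\{\Gamma_j=h_j<0\}$. Sliding planes from below shows that $\partial\Gamma_j(K_j)$ contains the ball of radius $\sigma/{\rm diam}\,D$. So $M(\Gamma_j)(K_j)\geq c>0$, while $|K_j|\to0$.

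By the definition of $h_j$,
\[
u_j+\epsilon_j\Gamma_j\leq(1+A\epsilon_j)v_j+a_j\ \ {\rm on}\ D,
\]
for an affine function $a_j$ of $y$, with equality on $K_j$. At points of $K_j$, every subgradient of the left side is a subgradient of the right side. Therefore
\[
M(u_j+\epsilon_j\Gamma_j)\leq(1+A\epsilon_j)^ng_j\,dx\ \ {\rm on}\ K_j.
\]
By lemma \ref{bb}, $M(\Gamma_j)$ is absolutely continuous on $K_j$, and there
\[
f_j^{1/n}+\epsilon_j\,\mathfrak{m}(\Gamma_j)^{1/n}\leq(1+A\epsilon_j)\,g_j^{1/n}.
\]
So $\mathfrak{m}(\Gamma_j)\leq A^n$ where $f_j=g_j$, and $\mathfrak{m}(\Gamma_j)\leq(2/\epsilon_j)^n$ elsewhere. This gives
\[
c\leq A^n|K_j|+2^n\epsilon_j^{-n}\|f_j-g_j\|_{L^1}\to0,
\]
which is a contradiction.
\qd

From now on, let $\gamma=\dfrac{k}{n(k+2)}$, so that $\eta(r)=r^{-n\gamma}$.

\begin{prop}
\label{cd}
Fix $q>0$. There are $\epsilon_*>0$, $R_*$ and $C$ with the following property. Let $R\geq R_*$ and $\epsilon\leq\epsilon_*$. Let $u$ be an even convex function on $B_R$ with $M(u)=\mu$ and $|u-Q_q|\leq\epsilon R^2$. Then there is $a$ such that
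\[
\sup_{B_r}|u-a-Q_q|\leq C(\epsilon r^2+r^{2-\gamma})\ \ for\ all\ 1\leq r\leq R.
\]
\end{prop}
{\bf Proof:} Fix a compact neighborhood ${\cal K}$ of $q$ among positive definite matrices. We first show that there are $\theta\in(0,\frac12)$, $\delta>0$ and $C_1$ for which the following step holds.

Suppose that $q'\in{\cal K}$, $e\leq\delta$ and $\eta(r)\leq\delta e^n$, and that $u$ is even and convex on $B_r$ with $M(u)=\mu$ and $|u-Q_{q'}|\leq er^2$. Then there are $q''$ and $a$ with
\[
|q''-q'|\leq C_1e,\qquad \sup_{B_r}|a|\leq C_1er^2,\qquad \sup_{B_{\theta r}}|u-a-Q_{q''}|\leq\tfrac12e(\theta r)^2.
\]

Choose $\theta$ so that $C\theta\leq\frac14$ for the constant of lemma \ref{ca}, and choose $C_1$ from the bound on the coefficients in that lemma. Suppose that the step fails along a sequence $\delta_j\to0$, with data $u_j,q_j',e_j,r_j$. We may assume that $q_j'$ converges. By (\ref{ba}), proposition \ref{cc} applies to the pair $(u_j)^{r_j}$, $Q_{q_j'}$. Let $a$ and $\dot q$ be given by lemma \ref{ca} for the limit. Since $Q_{q_j'+e_j\dot q}=Q_{q_j'}+e_j\dot Q+o(e_j)$, we get
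\[
|(u_j)^{r_j}-e_ja-Q_{q_j'+e_j\dot q}|\leq(C\theta^3+o(1))\,e_j\ \ {\rm on}\ B_\theta.
\]
So the step holds for large $j$, which is a contradiction.\\

Now let $r_i=\theta^iR$ and $e_i=2^{-i}\epsilon+\delta^{-1/n}r_i^{-\gamma}$. Then
\[
\eta(r_i)\leq\delta e_i^n,\qquad \tfrac12e_i\leq e_{i+1},\qquad \sum_{j\leq i}e_j\leq2\epsilon+Cr_i^{-\gamma}.
\]
If $\epsilon_*$ is small and $R_*$ is large, the step can be repeated as long as $r_i\geq R_*$, and the matrices stay in ${\cal K}$. Let $I$ be the first index with $r_I<R_*$. For $i\leq I$ we obtain $q_i$ and $a_i$ with
\[
\sup_{B_{r_i}}|u-a_i-Q_{q_i}|\leq e_ir_i^2,\qquad |q_i-q|\leq C(\epsilon+r_i^{-\gamma}).
\]
For $i\leq j<I$, the affine function $a_{j+1}-a_j$ is bounded by $Ce_jr_j^2$ on $B_{r_j}$, and hence by $Ce_jr_jr_i$ on $B_{r_i}$. Since $\gamma<1$, summing over $j$ gives $|a_I-a_i|\leq C(\epsilon+r_i^{-\gamma})r_i^2$ on $B_{r_i}$. The proposition follows with $a=a_I$.
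\qd

\se{Thin solutions over the orthant}
\begin{theorem}
\label{da}
For every positive definite $q$, problem (\ref{aa}) has a solution $\varphi_q$ such that
\[
|\varphi_q-Q_q|\leq C(1+\rho)^{2-\gamma}\ \ on\ \bar\Sigma.
\]
\end{theorem}
{\bf Proof:} The set $\Omega^*=\nabla Q_q(B_2)$ is the product of an ellipsoid and an interval, so it is convex. For large $R$ choose $t_R\leq1$ with $\nu(t_R\Omega^*)=\mu_R(B_2)$. Then $t_R\to1$.

By Brenier's theorem \cite{Br}, there is a convex function $v_R$ on $\R^N$, with subgradients in $t_R\bar\Omega^*$, whose gradient pushes $\mu_R|_{B_2}$ forward to $\nu|_{t_R\Omega^*}$. The gradient is unique $\mu_R$-almost everywhere on $B_2$. So we may average $v_R$ with its reflection and assume that it is even. Normalize by $v_R(0)=0$. Since all subgradients lie in $t_R\bar\Omega^*$, we have $M(v_R)=\mu_R$ on $B_2$.

The functions $v_R$ are uniformly Lipschitz. The gradient of any limit as $R\to\infty$ pushes $dx|_{B_2}$ forward to $\nu|_{\Omega^*}$. By uniqueness the limit equals $Q_q$ on $B_2$. Hence $\epsilon_R=\sup_{B_1}|v_R-Q_q|\to0$.\\

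Define $u_R$ on $B_R$ by $(u_R)^R=v_R$. Then $M(u_R)=\mu$ and $|u_R-Q_q|\leq\epsilon_RR^2$. By proposition \ref{cd}, there are $a_R$ such that
\[
\sup_{B_r}|u_R-a_R-Q_q|\leq C(\epsilon_Rr^2+r^{2-\gamma})\ \ {\rm for}\ 1\leq r\leq R.
\]
A subsequence of $u_R-a_R$ converges locally uniformly to an even convex function $u$ on $\R^N$, with $M(u)=\mu$ and $|u-Q_q|\leq C(1+\rho)^{2-\gamma}$. In particular $u$ is superlinear. By proposition \ref{bc}, $\varphi_q=u|_{\bar\Sigma}$ is a solution.
\qd

\begin{co}
\label{db}
The Liouville conjecture of \cite{CTY} is false for all $l\geq2$, $m\geq0$ and $k\geq1$.
\end{co}
{\bf Proof:} After adding a constant, $\varphi_q$ is non-negative. On the ray $y=0$, that is $x=(s,\cdots,s,0,\cdots,0)$, we have $\varphi_q=(c_q+o(1))s^{1+\frac1{k+1}}$. On the same ray, every function of the conjectured form grows at least like $s^{1+\frac l{l+k}}$. For $l\geq2$ and $k\geq1$ we have $\frac l{l+k}>\frac1{k+1}$.
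\qd

\se{Liouville theorem for thin solutions}
We use the theorem of Jhaveri and Savin \cite{JS} in the following form. When $b=0$, every non-negative solution equals $Q_q+a$ for some $q>0$ and some $a$.

\begin{lm}
\label{eb}
Let $u$ be an even convex function on $\R^N$ with $M(u)=dx$ and $0\leq u\leq C\rho^2$. Then $u=Q_q$ for some $q>0$.
\end{lm}
{\bf Proof:} We first show that $u$ is superlinear. Otherwise $u(te)\leq Ct$ for some $e\neq0$ and all $t\geq0$. By evenness and convexity, we may assume that $e$ is a $y$-direction or the $s$-direction. Let $u'$ be a subsequential limit of $u^r$ as $r\to\infty$. It satisfies the same hypotheses, and $u'(te)=0$ because $\alpha>1$.

So $u'$ is non-increasing in the direction $e$. Being non-negative, it is bounded on the union of the sets $B_2+te$, $t\geq0$. Its subgradients on the union of the sets $B_1+te$ then lie in a bounded set, which has finite $\nu$-measure. This contradicts $M(u')=dx$.

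Now proposition \ref{bc} with $b=0$ shows that $u$ restricts to a solution on the half space. So $u=Q_q+a$, and $0\leq u\leq C\rho^2$ forces $a=0$.
\qd

\begin{theorem}
\label{ea}
Let $\varphi$ be a solution of (\ref{aa}) with $\varphi\leq C(1+|y|^2+s^\alpha)$. Then $\varphi=\varphi_q+a$ for a unique positive definite $q$ and a unique affine function $a$ of $y$.
\end{theorem}
{\bf Proof:} The tangent plane of $\varphi$ at the origin depends only on $y$. After subtracting it, we may assume that $\varphi\geq0$. Let $u$ be the even extension given by proposition \ref{bc}. Since $\alpha<2$, we have $0\leq u\leq C(1+\rho^2)$.

By (\ref{ba}) and lemma \ref{eb}, there are $R_j\to\infty$ and $q>0$ such that $u^{R_j}\to Q_q$ locally uniformly. Apply proposition \ref{cd} on $B_{R_j}$. The resulting affine functions are bounded, as one sees by taking $r=1$. Let $j\to\infty$ and subtract a limit of them from $u$. We obtain
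\[
|u-Q_q|\leq C(1+\rho)^{2-\gamma}.
\]
The even extension $v$ of $\varphi_q$ satisfies the same bound. Define
\[
E(r)=\min_a\ r^{-2}\sup_{B_r}|u-v-a|.
\]
Then $E(r)\leq Cr^{-\gamma}$ for $r\geq1$, and a minimizer $a_r$ is $O(r^{2-\gamma})$ on $B_r$.\\

By lemma \ref{ca} there is $C_2$ such that every limit $w$ in proposition \ref{cc} satisfies $|w-a|\leq C_2\rho^2$ on $B_{1/2}$ for some $a$. Fix $\theta<\frac12$ with $(C_2+1)\theta^\gamma\leq\frac12$. We claim that
\[
E(\theta r)\leq(C_2+1)E(r)\ \ {\rm for\ all\ large}\ r.
\]
Suppose that this fails along $r_j\to\infty$. Then $E(r_j)>0$. The functions $u^{r_j}$ and $(v+a_{r_j})^{r_j}$ converge to $Q_q$ and have the same measure $\mu_{r_j}$. Proposition \ref{cc} with $\epsilon_j=E(r_j)$ gives $E(\theta r_j)\leq(C_2+o(1))E(r_j)$ along a subsequence, which is a contradiction.

For large $r$ and all $i$, it follows that
\[
E(r)\leq(C_2+1)^iE(\theta^{-i}r)\leq C\,2^{-i}r^{-\gamma}.
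\]
So $E(r)=0$, and $u-v$ is an affine function of $y$. Uniqueness of $q$ is clear from the asymptotics, and $q$ determines $a$.
\qd

{\bf Remark:} Theorems \ref{da} and \ref{ea} hold, with the same proofs, for every convex cone $\{s>b(y)\}$ with $b\geq0$. For such a cone, the solutions with this growth, modulo affine functions of $y$, correspond bijectively to the positive definite forms in $N-1$ variables.

\se{Solutions over the quadrant}
In this section $l=2$ and $m=0$, so that $b(y)=|y|/2$ and $q$ is a positive number. In two variables the partial Legendre transform linearizes the equation. This device is classical; see \cite{DS} for degenerate right hand sides.

\begin{theorem}
\label{fa}
Up to an affine function of $y$, every solution of (\ref{aa}) over the quadrant is either the homogeneous solution $\varphi_{2,k}$ or $\varphi_q$ for a unique $q>0$.
\end{theorem}
{\bf Proof:} Let $\varphi$ be a solution. By convexity, $P_\infty=\lim_{s\to\infty}\varphi_s$ does not depend on $y$. The map $(y,s)\mapsto(y,\varphi_s)$ is a homeomorphism of $\bar\Sigma$ onto $\R\times[0,P_\infty)$. Regard $s$ and $p=\varphi_y$ as functions of $y$ and $P=\varphi_s$. We have $d(\varphi-sP)=p\,dy-s\,dP$, and the equation becomes
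\begin{equation}
\label{fb}
p_y=P^{-k}s_P,\qquad p_P=-s_y.
\end{equation}
So $s\geq0$ solves $(P^{-k}s_P)_P+s_{yy}=0$, with $s(y,0)=b(y)$.

Suppose that $P_\infty$ is finite. Then $s\to\infty$ locally uniformly in $y$ as $P\uparrow P_\infty$, and the equation is uniformly elliptic there. By the maximum principle in a small rectangle, $s$ would exceed every multiple of a fixed positive solution. This is impossible, so $P_\infty=\infty$.\\

Let $t=\frac2{k+2}P^{(k+2)/2}$ and $\sigma=\frac{2k+2}{k+2}\in(1,2)$. The equation becomes ${\rm div}(t^{1-\sigma}\nabla s)=0$ in the half plane $t>0$. Its Poisson kernel is $c\,t^\sigma(y^2+t^2)^{-(1+\sigma)/2}$ (see \cite{CS}). Since $\sigma>1$, the Poisson integral $s_0$ of $b$ converges, and it is homogeneous of degree one. Comparison with the Poisson integrals of compactly supported truncations of $b$ shows that $s\geq s_0$.

Let $h$ be any non-negative solution in the half plane that vanishes continuously at $t=0$. The boundary Harnack inequality for $A_2$ weights \cite{FJK}, together with scaling, gives $\sup(h/t^\sigma)\leq C\inf(h/t^\sigma)$. Applying this to $h-t^\sigma\inf(h/t^\sigma)$ shows that $h$ is a multiple of $t^\sigma$. Therefore
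\[
s=s_0+\kappa\,t^\sigma\ \ {\rm for\ some}\ \kappa\geq0.
\]
By (\ref{fb}), $\kappa$ determines $\varphi$ up to an affine function of $y$.\\

The dilation $\varphi\mapsto\Lambda^{-1-\frac2{k+2}}\varphi(\Lambda x)$ preserves the problem. It replaces $s(y,t)$ by $\Lambda^{-1}s(\Lambda y,\Lambda t)$, and hence $\kappa$ by $\Lambda^{\sigma-1}\kappa$. So $\varphi_{2,k}$ has $\kappa=0$. By the growth comparison in corollary \ref{db}, $\varphi_1$ has $\kappa>0$, and its dilates then realize every positive value of $\kappa$. These dilates satisfy the hypothesis of theorem \ref{ea}, so each of them is some $\varphi_q$ up to an affine function of $y$.
\qd

{\bf Remark:} Over the quadrant the solutions thus form a closed ray, and the conjectured solution is its end point. For $m=0$ and general $l$, this suggests that the solutions correspond to the positive semi-definite forms $q$, with $\varphi_{l,k}$ at $q=0$. We have proved the positive definite part of this picture and make no claim about the rest.

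\end{document}
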